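\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\om{\omega}
\def\w{\wedge}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cZ{\mathcal{Z}}
\def\bi{{\bar\imath}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hodge Theory and Rough Symplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tseng and Wang proved Hodge decompositions for the four symplectic Laplacians on smooth compact symplectic manifolds with boundary. We show that no differentiability of the symplectic form is needed. The decompositions hold on compact Lipschitz manifolds with boundary for every continuous symplectic form, and more generally for every bounded one of vanishing mean oscillation. We also decide when they hold for all bounded measurable symplectic forms. This is so on surfaces and on closed four-manifolds, and on no other symplectic manifold. From dimension six on, one point of discontinuity can destroy them.
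\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The primitive forms $P^k$ of a symplectic manifold $(M^{2n},\om)$ make up an elliptic complex \cite{TY}
\[
P^0\xrightarrow{\pa_+}\cdots\xrightarrow{\pa_+}P^n\xrightarrow{\pa_+\pa_-}P^n\xrightarrow{\pa_-}\cdots\xrightarrow{\pa_-}P^0 ,
\]
whose differentials come from the splitting $d=\pa_++\om\w\pa_-$. A compatible triple $(\om,J,g)$ gives it the Laplacians
\begin{align*}
\Delta_\pm&=\pa_\pm^*\pa_\pm+\pa_\pm\pa_\pm^* &&\text{on $P^k$, $k<n$},\\
\Delta_{++}&=(\pa_+\pa_-)^*\pa_+\pa_-+(\pa_+\pa_+^*)^2&&\text{on $P^n$},\\
\Delta_{--}&=\pa_+\pa_-(\pa_+\pa_-)^*+(\pa_-^*\pa_-)^2&&\text{on $P^n$}.
\end{align*}
Tseng and Wang developed their Hodge theory on compact manifolds with boundary in \cite{TW1}, and refined the boundary conditions in the middle degree in \cite{TW2}.

To state their theorem for all four operators at once, let $E^0,\dots,E^{2n+1}$ be the $L^2$ spaces of the complex and let $\pa$ be its differential. Write $\pa_D$ for $\pa$ with the Dirichlet-type condition and $\pa_N$ for $\pa$ with no condition, so that $\pa_N^*$ carries the Neumann-type condition. Let $\cH^i$ be the space of harmonic fields in $E^i$. The theorem says that the subspaces $\cH^i_D$ and $\cH^i_N$ of Table \ref{t1} are finite-dimensional and smooth, and that
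\begin{equation}\label{hodge}
\begin{aligned}
E^i&=\cH^i_D\oplus\im\pa_D\oplus\im\pa_D^*,\\
E^i&=\cH^i_N\oplus\im\pa_N\oplus\im\pa_N^*,\\
E^i&=\cH^i\oplus\im\pa_D\oplus\im\pa_N^*.
\end{aligned}
\end{equation}
We say that $\om$ has the \emph{Hodge property} if, for every $i$, the spaces $\cH^i_D,\cH^i_N$ are finite-dimensional and the orthogonal decompositions \eqref{hodge} hold.

\begin{table}[ht]
\caption{Boundary conditions on harmonic fields, as named in \cite{TW2}.}\label{t1}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
Position & $i<n$ & $i=n$ & $i=n+1$ & $i>n+1$\\ \hline
Laplacian & $\Delta_+$ & $\Delta_{++}$ & $\Delta_{--}$ & $\Delta_-$\\ \hline
$\cH^i_D$ & $D_+$ & $D_{++}$ & $D_-$ & $D_-$\\ \hline
$\cH^i_N$ & $N_+$ & $N_+$ & $N_{--}$ & $N_-$\\ \hline
\end{tabular}
\end{table}

The proofs in \cite{TW1,TW2} use elliptic boundary value problems, and they take $M$, $\pa M$, $\om$ and $J$ to be smooth. Riemannian Hodge theory needs much less. By Teleman \cite{Te}, a bounded measurable metric on a Lipschitz manifold is enough, and this remains true with a boundary \cite{GMM}. We ask how much regularity the symplectic theory needs.

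Call a closed $2$-form with $L^\infty$ coefficients a \emph{bounded symplectic form} if $\om^n$ is bounded below by a positive multiple of a fixed volume form. Such forms arise on manifolds with a bi-Lipschitz symplectic atlas \cite{J}. In general the bundles $P^k$ are then only measurable, and the Laplacians have no classical meaning. One also cannot count on Darboux coordinates, since already in the plane a continuous area form need not have bi-Lipschitz ones \cite{BK}. Section 3 defines the terms of \eqref{hodge} for every bounded symplectic form, in a way that agrees with \cite{TW2} for smooth data. Throughout, $J$ is any bounded measurable compatible almost complex structure.

\begin{thm}\label{A}
Let $M^{2n}$ be a compact Lipschitz manifold, with or without boundary, and let $\om$ be a bounded symplectic form of vanishing mean oscillation (VMO). Let $b\in\{D,N\}$.
\begin{enumerate}
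\item[(i)] The form $\om$ has the Hodge property.
\item[(ii)] Each $\pa_b$ is a closed, densely defined operator with Hilbert adjoint $\pa_b^*$. The four Laplacians formed from them are self-adjoint and have compact resolvent.
\item[(iii)] Put $H^k_N=H^k(M)$, $H^k_D=H^k(M,\pa M)$ and $L=\om\w{}$. Then
\[
\cH^i_b\cong\cok[L:H_b^{i-2}\to H_b^{i}]\oplus\ker[L:H_b^{i-1}\to H_b^{i+1}].
\]
\end{enumerate}
For $n=1$ the VMO hypothesis can be omitted.
\end{thm}

The hypothesis covers all continuous symplectic forms, and all bounded ones in $W^{1,2n}$, on compact Lipschitz domains in a smooth manifold. Smoothness of the harmonic fields is the one conclusion of \cite{TW1} that has no counterpart for such data.

The full analogue of Teleman's theorem would drop the VMO hypothesis. Our second theorem says exactly when this can be done; see also Table \ref{t2}.

\begin{thm}\label{B}
Let $M^{2n}$ be a compact connected smooth manifold that carries a smooth symplectic form. All bounded symplectic forms on $M$ have the Hodge property if and only if either $n=1$, or $n=2$ and $\pa M=\emptyset$. In the other cases there are the following examples.
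\begin{enumerate}
\item[(a)] If $n=2$ and $\pa M\neq\emptyset$, some bounded symplectic form has $\dim\cH^1_N=\infty$.
\item[(b)] If $n\ge3$, some bounded symplectic form is smooth outside one interior point, lies in $W^{1,p}$ for every $p<2n$, and is such that neither $\im\pa_D$ nor $\im\pa_N$ is closed in $E^n$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Does every bounded symplectic form in the class have the Hodge property?}\label{t2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
Class & $n=1$ & $n=2$, $\pa M=\emptyset$ & $n=2$, $\pa M\ne\emptyset$ & $n\ge3$\\ \hline
$C^0$, $W^{1,2n}$, VMO & yes & yes & yes & yes\\ \hline
$L^\infty$ & yes & yes & no & no\\ \hline
\end{tabular}
\end{table}

In particular, for $n\geq3$ the Sobolev exponent $2n$ is optimal, and continuity cannot be dropped even at one point.

Several ideas in the proofs come from earlier work. For smooth forms, part (iii) of Theorem \ref{A} is due to Tsai, Tseng and Yau \cite{TTY} and, with boundary, to \cite{TW2}. We follow the comparison with the mapping cone of $L$ made in \cite{BEGN,TT}. Arnold and Hu \cite{AH} derive Hodge decompositions on Lipschitz domains from the de Rham case for constant-coefficient complexes of a similar kind. Our main estimate combines the homotopy operator of \cite{CMT} with the commutator method for VMO coefficients of \cite{CFL}. It resembles Korn's inequality with variable coefficients, which also holds for continuous coefficients and fails for bounded ones \cite{NP}. The argument on closed four-manifolds is the self-duality identity familiar from \cite{DS}. Example (a) switches between Fourier modes, as the counterexamples to unique continuation of Pli\'s and Miller do \cite{P,Mi}. Example (b) uses convex integration \cite{G}.

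Section 2 collects the tools, and Section 3 defines the boundary conditions. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5. Section 6 records a consequence for smooth forms and what is left open.

\section{Preliminaries}

\subsection{Forms on Lipschitz manifolds}
Let $M^{2n}$ be a compact oriented Lipschitz manifold, possibly with boundary. By a chart we mean a bi-Lipschitz map from an open subset of $M$ onto a relatively open subset of $\overline\Omega$, where $\Omega\subset\R^{2n}$ is the region above a Lipschitz graph.

Let $A^k$ be the space of $L^2$ $k$-forms, with norm $\|\cdot\|$. Put
\[
W^k_N=\{u\in A^k: du\in A^{k+1}\},\qquad \|u\|_W=\|u\|+\|du\|.
\]
Let $W^k_D\subset W^k_N$ be the closure of the forms supported in the interior. Equivalently, its elements have an $L^2$ differential after extension by zero in charts. The letter $b$ stands for $D$ or $N$, and $b'$ for the other one. Write $Z^k_b$ for the closed forms in $W^k_b$ and $B^k_b=dW_b^{k-1}$. We use three standard facts, valid for any bounded measurable metric \cite{Te,AM,GMM}.
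\begin{enumerate}
\item[(F1)] For $u\in A^k$ and $v\in A^{k+1}$, one has $u\in W_b^k$ and $du=v$ if and only if $\int v\w\phi=(-1)^{k+1}\int u\w d\phi$ for all $\phi\in W_{b'}^{2n-k-1}$.
\item[(F2)] $B^k_b$ is closed, and $Z^k_b/B^k_b$ is the finite-dimensional real cohomology $H^k_b$.
\item[(F3)] The inclusion of $W^k_b\cap(Z^k_b)^\perp$ in $A^k$ is compact.
\end{enumerate}
By (F1) and (F2), $B^k_b$ and $Z^{2n-k}_{b'}$ are each other's annihilators, and $H^k_b$ is dual to $H^{2n-k}_{b'}$.

\subsection{Primitive structures}
Let $\om$ be a bounded symplectic form. Mollification shows that $L$ preserves $W_b$ and commutes with $d$. Pointwise, $L$ is injective on forms of degree at most $n-1$, with a uniform lower bound, and maps onto the forms of degree at least $n+1$. For $k\le n$ the primitive $k$-forms are the orthogonal complement of $LA^{k-2}$. We write $\Pi$ for the projection onto them.

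We say that $\om$ is VMO if every point of $M$ has some chart in which the coefficients of $\om$ are restrictions of functions in $L^\infty\cap VMO(\R^{2n})$. Here $VMO$ means that the mean oscillation on balls of radius at most $r$ tends to zero uniformly as $r\to0$.

\subsection{A homotopy formula}
The following is a truncated version of the construction in \cite{CMT}. Fix $\rho\in C_c^\infty(\R^{2n})$ of integral one, supported in the unit ball away from the origin. With $f_t(x)=t^{-2n}f(x/t)$ and $0<r\le1$, set
\[
\kappa_0=r\rho_r,\qquad \kappa_l=\int_0^r(x_l\rho)_t\,dt\quad(1\le l\le 2n),\qquad T\eta=\sum_{l\ge1}\iota_l(\kappa_l*\eta),
\]
where $\iota_l$ is contraction with $\pa/\pa x_l$. Since $\sum_{l\geq1}\pa\kappa_l/\pa x_l=\delta_0-\rho_r$, Cartan's formula gives
\begin{equation}\label{hom}
\eta=\rho_r*\eta+dT\eta+Td\eta .
\end{equation}
Each $\kappa_l$ has the form $r^{1-2n}k(x/r)$. Here $k$ is supported in the unit ball, smooth off the origin, and homogeneous of degree $1-2n$ (or zero) near the origin. Convolution with $r^{-1}\kappa_l$ or with $\pa\kappa_l/\pa x_j$ is therefore a dilate of a fixed Calder\'on--Zygmund operator. For fixed $r$, formula \eqref{hom} thus writes
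\begin{equation}\label{reg}
\eta=\eta_1+d\eta_2,\qquad \|\eta_1\|_{H^1}+\|\eta_2\|_{H^1}\le C\|\eta\|_W .
\end{equation}

\begin{lemma}\label{comm}
Let $S$ be convolution with $r^{-1}\kappa_l$ or with $\pa\kappa_l/\pa x_j$, and let $a\in L^\infty\cap VMO$. Then the $L^2$ operator norm of $[a,S]$ tends to zero with $r$.
\end{lemma}
\begin{proof}
By \cite{Sa}, $a=a_1+a_2$ with $a_1$ Lipschitz and $\|a_2\|_{BMO}$ as small as we like. The commutator theorem of \cite{CRW} gives $\|[a_2,S]\|\le C\|a_2\|_{BMO}$, uniformly in $r$ by scaling. The kernel of $[a_1,S]$ is $O(|x-y|^{1-2n})$ and vanishes for $|x-y|>r$. So this operator has norm $O(r)$.
\end{proof}

In a chart, choose a closed convex cone $\Gamma$ with nonempty interior and $\Omega+\Gamma\subset\Omega$. Take $\rho$ supported in $\Gamma$ if $b=D$, and in $-\Gamma$ if $b=N$. In the first case convolution with $\kappa_l$ preserves support in $\overline\Omega$. In the second, its values on $\Omega$ depend only on values in $\Omega$. So if $\zeta\in W_b$ is supported in the chart, and $\zeta$ and $d\zeta$ are extended by zero, then
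\begin{equation}\label{cone}
d(\kappa_l*\zeta)=\kappa_l*d\zeta\quad\text{on }\Omega .
\end{equation}

\section{Symplectic boundary conditions}

In this section $\om$ is any bounded symplectic form. We identify $P^k$ in the second half of the complex with $L^{n-k}P^k$, the kernel of $L$ in degree $2n-k$. This turns $\pa_-$ into $d$, and changes only the positive constants in front of the terms of $\Delta_-$ and $\Delta_{--}$. Thus
\[
E^i=\Pi A^i\quad(i\le n),\qquad E^i=\{\psi\in A^{i-1}:L\psi=0\}\quad(i>n).
\]
Put $\bi=2n+1-i$. The Hodge star $\star$ is an isometry from $E^i$ onto $E^{\bi}$, so $\int\beta\w\psi$ is a perfect pairing of these spaces. For $S\subset E^i$ let $S^\circ\subset E^\bi$ be its annihilator. Then $S^\perp=\star S^\circ$.

The projection $\Pi$ cannot be differentiated. We therefore put the regularity and the boundary condition on a form $u$ before projecting it.

\begin{definition}
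Let $\pa^i_b\subset E^i\times E^{i+1}$ be the linear relation consisting of the pairs
\begin{align*}
&(\Pi u,\Pi du), && u\in W^i_b, && \text{if } i<n,\\
&(\Pi u,d\gamma), && u\in W^n_b,\ \gamma\in W^{n-1}_b,\ du=L\gamma, && \text{if } i=n,\\
&(\psi,d\psi), && \psi\in W^{i-1}_b,\ L\psi=0, && \text{if } i>n.
\end{align*}
Let $\cZ^i_b$ be the kernel of $\pa_b^i$ and $\cB^i_b\subset\cZ^i_b$ the range of $\pa_b^{i-1}$.
\end{definition}

For $(\beta,\beta')\in\pa^i_b$ and $(\psi,\psi')\in\pa_{b'}^{2n-i}$, (F1) gives Green's formula
\begin{equation}\label{green}
\int\beta'\w\psi=\pm\int\beta\w\psi',
\end{equation}
with a sign depending only on $i$ and $n$. For $i=n$ both sides equal $\pm\int\om\w\gamma\w\tilde\gamma$, where $\gamma$ and $\tilde\gamma$ belong to the two pairs. Accordingly we put $\pa_b^*=\pm\star\pa_{b'}\star$, with the sign that makes it a formal adjoint of $\pa_b$. The terms in \eqref{hodge} are now
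\[
\im\pa_b=\cB^i_b,\quad \im\pa_b^*=\star\cB^\bi_{b'},\quad
\cH^i_b=\cZ^i_b\cap\star\cZ^\bi_{b'},\quad \cH^i=\cZ^i_N\cap\star\cZ^\bi_N .
\]

\begin{remark}
For smooth data these are the spaces of \cite{TW2}. Indeed, smooth forms are then a core for $\pa_N$, and smooth forms supported in the interior are a core for $\pa_D$. For $i<n$ this follows from their density in $W_b$. For $i\ge n$, approximate $(u,\gamma)$ or $\psi$ by such forms and apply \eqref{reg}, chart by chart, to the error $\eta=du-L\gamma$ or $\eta=L\psi$. With $\ell$ a smooth right inverse of $L$, the corrected forms $(u-\eta_2,\gamma+\ell\eta_1)$ and $\psi-\ell\eta_1-d\ell\eta_2$ satisfy the constraint. The conditions of \cite{TW2} make the boundary terms in Green's formula vanish, so by Theorem \ref{A}(ii) each summand there lies in the corresponding summand here. Both sums fill $E^i$, so the summands agree.
\end{remark}

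The Hodge property can be checked on the first half of the complex.

\begin{prop}\label{crit}
Suppose that, for $i\le n$ and both $b$, the space $\cB^i_b$ is closed and has finite codimension in $\cZ^i_b$. Then for all $i$
\begin{equation}\label{ann}
(\cB^i_b)^\circ=\cZ^\bi_{b'},\qquad(\cZ^i_b)^\circ=\cB^\bi_{b'},
\end{equation}
and $\om$ has the Hodge property. Moreover $\cH^i_b\cong\cZ^i_b/\cB^i_b$.
\end{prop}
\begin{proof}
Let $i\le n$. The first identity is (F1), and \eqref{green} gives $\cB^\bi_{b'}\subset(\cZ^i_b)^\circ$. For the reverse inclusion take $\Phi\in(\cZ^i_b)^\circ$.

If $i<n$, the functional $\Pi du\mapsto\int u\w\Phi$ is well defined on $\cB^{i+1}_b$, and it is bounded by the open mapping theorem. So some $\psi$ with $L\psi=0$ satisfies $\int du\w\psi=\int u\w\Phi$ for all $u\in W^i_b$. By (F1), $\psi\in W_{b'}$ and $\Phi=\pm d\psi$.

If $i=n$, then $\Phi$ annihilates $Z^n_b$, so $\Phi=d\gamma_0$ with $\gamma_0\in W_{b'}^{n-1}$. The form $L\gamma_0$ is closed. Whenever $\gamma\in Z_b^{n-1}$ and $L\gamma=du$ with $u\in W^n_b$, we have $\Pi u\in\cZ^n_b$, and hence
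\[
\int\gamma\w L\gamma_0=\int du\w\gamma_0=\pm\int u\w\Phi=0 .
\]
Thus $[L\gamma_0]$ annihilates the kernel of $L$ on $H^{n-1}_b$. By duality it lies in $LH^{n-1}_{b'}$. After subtracting a closed form from $\gamma_0$ we have $L\gamma_0\in B^{n+1}_{b'}$, which gives $\Phi\in\cB_{b'}^{n+1}$.

For $i\le n$ both $\cB^i_b$ and $\cZ^i_b$ are closed, so taking annihilators once more gives \eqref{ann} for $i>n$. It follows that $\cH^i_b=\cZ^i_b\cap(\cB^i_b)^\perp$ and $\im\pa_b^*=(\cZ^i_b)^\perp$, which yields the first two lines of \eqref{hodge}. It also follows that $\cB^i_D$ and $\star\cB^\bi_D$ are closed and orthogonal, with joint complement $\cH^i$. Finally $\star\cH^i_b=\cH^\bi_{b'}$, so these spaces are finite-dimensional for all $i$.
\end{proof}

We shall compare $\cZ^i_b/\cB^i_b$ with the cohomology of the mapping cone of $L$,
\[
\cC^i_b=\frac{\{(u,\gamma)\in W^i_b\times Z^{i-1}_b: du=L\gamma\}}{\{(dv+Le,de): v\in W^{i-1}_b,\ e\in W_b^{i-2}\}} .
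\]
It is finite-dimensional, by the exact sequence
\begin{equation}\label{les}
H^{i-2}_b\xrightarrow{L}H^i_b\to\cC^i_b\to H^{i-1}_b\xrightarrow{L}H^{i+1}_b .
\end{equation}
For $i\le n$, the rule $(u,\gamma)\mapsto\Pi u$ defines a map $\pi:\cC^i_b\to\cZ^i_b/\cB^i_b$. For $i=n$ it is onto by definition.

\section{Hodge theory for symplectic Laplacians}

In this section $\om$ is VMO. The hypothesis enters only through the next proposition, which is vacuous for $n=1$.

\subsection{Division by the symplectic form}
Fix $b$. For $0<r\le1$ consider the norm
\[
K(r,\gamma)=\inf\{\|\mu\|+r\|\zeta\|_W:\ \gamma=\mu+\zeta,\ \zeta\in W_b\}.
\]
It satisfies $r\|\gamma\|\le K(r,\gamma)\le\|\gamma\|$.

\begin{prop}\label{K}
There are $C,r_0>0$ such that $K(r,\gamma)\le C\,K(r,L\gamma)$ for all $r\le r_0$ and all $\gamma\in A^j$ with $j\le n-2$.
\end{prop}
\begin{proof}
Multiplication by a Lipschitz function is bounded for $K(r,\cdot)$, uniformly in $r$. By a partition of unity we may assume that $\gamma$ is supported in a fixed compact subset of a chart in which $\om$ is VMO. Choose decompositions
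\[
\gamma=\mu+\zeta,\qquad L\gamma=\nu+w\qquad(\zeta,w\in W_b)
\]
that attain $K(r,\gamma)$ and $K(r,L\gamma)$ up to a fixed factor. After multiplying by a cutoff, they too are supported in a fixed compact subset of the chart. Extend these forms by zero, and extend the coefficients of $\om$ as bounded VMO functions.

Put $S_l\eta=d(\kappa_l*\eta)$ for $0\le l\le2n$. By \eqref{cone} and $d(L\zeta)=Ld\zeta$, we have on $\Omega$
\[
S_l\gamma=S_l\mu+\kappa_l*d\zeta,\qquad S_lL\mu+\kappa_l*Ld\zeta=S_lL\gamma=S_l\nu+\kappa_l*dw .
\]
Therefore
\[
LS_l\gamma=S_l\nu+\kappa_l*dw+[L,S_l]\mu+[L,\kappa_l*]\,d\zeta\quad\text{on }\Omega .
\]
Wedging with a constant $2$-form commutes with $S_l$ and with $\kappa_l*$, so Lemma \ref{comm} applies to both commutators. The form $S_l\gamma$ has degree at most $n-1$, and for small $r$ its restriction to $\Omega$ is supported in the chart. Hence $|S_l\gamma|\le C|LS_l\gamma|$ on $\Omega$, and
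\begin{equation}\label{Sl}
\|S_l\gamma\|_{L^2(\Omega)}\le C\,K(r,L\gamma)+\ep(r)K(r,\gamma),\qquad \lim_{r\to0}\ep(r)=0 .
\end{equation}

Now decompose $\gamma$ anew, with $\mu'=Td\gamma=\sum_{l\ge1}\iota_lS_l\gamma$ and $\zeta'=\gamma-\mu'$. By \eqref{hom}, $d\zeta'=r^{-1}S_0\gamma$ on $\R^{2n}$. If $b=D$, then $\zeta'$ is supported in $\overline\Omega$. So $\zeta'|_\Omega\in W_b$ in both cases. Also $r\|\zeta'\|\le Cr\|\gamma\|\le CK(r,L\gamma)$. With \eqref{Sl} this gives
\[
K(r,\gamma)\le C\,K(r,L\gamma)+C\ep(r)K(r,\gamma),
\]
and the last term is absorbed for small $r$.
\end{proof}

\begin{cor}\label{div}
Let $j\le n-2$.
\begin{enumerate}
\item[(a)] If $\gamma\in A^j$ and $L\gamma\in W_b$, then $\gamma\in W_b$. If $L\gamma\in Z_b$, then $\gamma\in Z_b$.
\item[(b)] The space $Z_b^{j+2}+LA^j$ is closed in $A^{j+2}$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) We have $K(r,\gamma)\le Cr\|L\gamma\|_W$. So $\gamma$ is the $L^2$ limit of a bounded sequence in $W_b$, and lies in $W_b$. If $L\gamma$ is closed, then $Ld\gamma=0$, and $d\gamma=0$ because its degree is at most $n-1$.

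(b) It suffices to show that $L:A^j/Z^j_b\to A^{j+2}/Z_b^{j+2}$ is bounded below. Otherwise there are unit vectors $\gamma_m\perp Z^j_b$ with $\dist(L\gamma_m,Z_b)\to0$. For fixed $r\le r_0$ and large $m$ we have $K(r,L\gamma_m)\le Cr$, and so $K(r,\gamma_m)\le Cr$. Projecting to $(Z^j_b)^\perp$, we find that $\gamma_m$ lies within $Cr$ of a bounded subset of $W^j_b\cap(Z^j_b)^\perp$. As $r$ is arbitrary, (F3) shows that a subsequence converges. Its limit is a unit vector $\gamma\perp Z^j_b$ with $L\gamma\in Z_b$, contradicting (a).
\end{proof}

\subsection{Decompositions and cohomology}
\begin{proof}[Proof of Theorem \ref{A}, (i) and (iii)]
Let $i\le n$. By Corollary \ref{div}(b), the space $\Pi Z^i_b=(Z^i_b+LA^{i-2})\cap E^i$ is closed. Its subspace $\cB^i_b=\Pi B^i_b$ has finite codimension and is the range of a bounded operator on a Hilbert space. Hence $\cB^i_b$ is closed.

Next we show that $\pi$ is bijective. If $i<n$, $u\in W^i_b$ and $\Pi du=0$, then $du=L\gamma$ with $\deg\gamma\le n-2$. Corollary \ref{div}(a) gives $\gamma\in Z_b$, so $\pi$ is onto. If $\pi(u,\gamma)=0$, then $u=dv+Le$ with $v\in W_b$ and $e\in A^{i-2}$. The corollary gives $e\in W_b$. Then $L\gamma=Lde$, so $\gamma=de$, and $\pi$ is injective.

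Proposition \ref{crit} now gives (i), and \eqref{les} gives (iii) for $i\le n$. For $i>n$ use $\cH^i_b\cong\cH^\bi_{b'}$ and the duality of $H^k_b$ with $H^{2n-k}_{b'}$, which exchanges the kernel and the cokernel in (iii).
\end{proof}

\subsection{The Laplacians}
\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $i\le n$, $u\in W^i_b$ and $\Pi u=0$. Then $u=Le$ with $e\in W_b$, by Corollary \ref{div}(a), and $du=Lde$. For $i<n$ this gives $\Pi du=0$. For $i=n$ it gives $\gamma=de$ and $d\gamma=0$. So every $\pa^i_b$ is single-valued.

Suppose that $(\beta,\beta')\in E^i\times E^{i+1}$ satisfies \eqref{green} for all pairs in $\pa^{2n-i}_{b'}$. Then $\beta'$ annihilates $\cZ_{b'}^{2n-i}$, so $\beta'\in\cB_b^{i+1}$ by \eqref{ann}. Subtracting an element of $\pa^i_b$, we may assume $\beta'=0$. Then $\beta$ annihilates $\cB^\bi_{b'}$, so $\beta\in\cZ^i_b$. Hence $\pa_b$ and $\pa_b^*$ are each other's Hilbert adjoints. They are therefore closed, and each is densely defined because the other is single-valued.

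Let $i\leq n$. In the definition of $\pa^i_b$ we may require $u\perp Z^i_b$ without changing the range. By the open mapping theorem, a bounded sequence in $\cB_b^{i+1}$ comes from such forms $u$ bounded in $W^i_b$. By (F3), the inverse of $\pa_b$, from $\cB^{i+1}_b$ to $(\cZ^i_b)^\perp$, is compact. Taking adjoints gives the same for $i>n$.

In the splitting $\cH^i_b\oplus\im\pa_b\oplus\im\pa_b^*$, each Laplacian is the direct sum of zero, a power of $\pa_b\pa_b^*$, and a power of $\pa_b^*\pa_b$. The last two are self-adjoint with compact inverse.
\end{proof}

\section{Bounded measurable symplectic forms}

We now prove Theorem \ref{B}. The case $n=1$ is part of Theorem \ref{A}.

\subsection{Closed four-manifolds}
Let $n=2$ and $\pa M=\emptyset$, and drop the index $b$. For $u\in W^1$ write $du=v+f\om$ with $v=\Pi du$. Since $v\w\om=0$,
\[
0=\int du\w du=\int v\w v+\int f^2\om^2 .
\]
Hence $\|du\|\le C\|\Pi du\|$. It follows that $\cB^2=\Pi B^2$ is closed and that $\cZ^1=Z^1$. Also $\cZ^0=Z^0$ and $\cB^1=B^1$, and $\cZ^2/\cB^2$ is a quotient of the finite-dimensional space $\cC^2$. Proposition \ref{crit} gives the Hodge property.

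\subsection{Four-manifolds with boundary}
A smooth symplectic four-manifold has no isotropic hypersurface. Example (a) rests on the failure of this for bounded forms.

\begin{prop}\label{null}
There is a Lipschitz $1$-form $\lambda$ on $\R^4$ which vanishes on a hyperplane, and for which $d\lambda\w d\lambda$ is bounded below by a constant volume form.
\end{prop}
\begin{proof}
\emph{Step 1: passing from one mode to another.} Use coordinates $(x,y,\theta,t)$ on $\R^3\times[-T,T]$. Let $\chi$ be smooth, zero near $0$ and one on $[1,\infty)$. Put
\begin{gather*}
f=e^t\chi(T-t),\qquad h=\tfrac12e^{2t}\chi(T+t),\\
u=f\cos x+h\cos y,\qquad \cA=f'\sin x\,dy-h'\sin y\,dx,\qquad\lambda=u\,d\theta+\cA .
\end{gather*}
In the variables $(x,y,t)$ we have $d\cA=\iota_B(dx\w dy\w dt)$ with $B=(-f''\sin x,-h''\sin y,u_t)$. So $(d\lambda)^2=2F\,dx\w dy\w dt\w d\theta$, where
\[
F=B\cdot\nabla u=(f'\cos x+h'\cos y)^2+ff''\sin^2x+hh''\sin^2y .
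\]
For $t\le1-T$ we have $e^{-2t}F=1+O(e^{-T})$, and for $t\ge T-1$ we have $e^{-4t}F=1+O(e^{-T})$. Fix $T$ large. Then $F>0$ except where $t=0$ and $(x,y)\equiv(\pi,0)$ or $(0,\pi)$ modulo $2\pi$.

\emph{Step 2: removing the zeros.} Center the coordinates $(x,y,t)$ at a zero, and put $r=|(x,y,t)|$ and $w=y^2/r^2$. With the upper sign at $(\pi,0)$ and the lower sign at $(0,\pi)$,
\[
\pm\nabla u=(x,-y/2,t)+O(r^2),\qquad\pm B=(x,-2y,t)+O(r^2).
\]
Let $u_1=|x|-|y|+|t|$ and $\cA_1=y(x\,dt-t\,dx)/r$. Both are Lipschitz, and the vector field corresponding to $d\cA_1$ is
\[
B_1=r^{-1}\big((1-w)x,\,-(1+w)y,\,(1-w)t\big).
\]
Almost everywhere we have
\begin{align*}
B_1\cdot\nabla u_1&\ge(1-w)^{3/2}+w^{1/2}\geq c_0>0,\\
\pm B\cdot\nabla u_1&=|x|+2|y|+|t|+O(r^2),\\
\pm B_1\cdot\nabla u&=r\big[(1-w)^2+\tfrac12w(1+w)\big]+O(r^2).
\end{align*}
The last two expressions are nonnegative on a small ball. Take a cutoff $\phi$ supported in this ball and equal to one near its center. Replace $(u,\cA)$ by $(u,\cA)\pm\ep\phi\,(u_1,\cA_1)$, periodically at all the zeros. Near the centers the new $F$ is at least $c_0\ep^2$. Elsewhere the old $F$ has a positive lower bound and changes by $O(\ep)$. For small $\ep$, then, $\lambda$ is bounded and Lipschitz and $F$ has a positive lower bound.

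\emph{Step 3: self-similar extension.} With $\alpha=\cos x\,d\theta+\sin x\,dy$, the boundary values are
\[
\lambda|_{t=-T}=e^{-T}\alpha,\qquad\lambda|_{t=T}=e^{2T}\big(\tfrac12\cos y\,d\theta-\sin y\,dx\big).
\]
Put $c=4e^{-9T}$, $k=e^{3T}/c$, $m=c^2/2<1$, and
\[
G(x,y,\theta,t)=\big(y+\tfrac\pi2,\ \tfrac c2\theta,\ cx,\ t-2T\big).
\]
Then $G^*\alpha=c(\frac12\cos y\,d\theta-\sin y\,dx)$, so $\lambda=kG^*\lambda$ along $t=T$. This equation extends $\lambda$ to a locally Lipschitz form for all $t\in\R$. As $G$ preserves orientation, $(d\lambda)^2$ keeps its sign.

Replace $t$ by the coordinate $s=m^{-t/(6T)}>0$. In the coordinates $(x,y,\theta,s)$, the map $G^3$ is a Euclidean homothety of ratio $m$. Since $k^3m^2=1$, we have $(G^3)^*\lambda=m^2\lambda$. So the coefficients of $\lambda$ at $G^3(P)$ are $m$ times those at $P$, and their first derivatives at the two points are equal. The bounds on the slab $m\le s\le1$ therefore give $|\lambda|\le Cs$, $|\nabla\lambda|\le C$ and a uniform lower bound for $(d\lambda)^2$ on all of $\{s>0\}$. Set $\lambda=0$ on $\{s=0\}$, and define it on $\{s<0\}$ by pulling back under the rotation $(x,y,\theta,s)\mapsto(-x,y,\theta,-s)$.
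\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Take a smooth closed ball in $\{s\le0\}$ whose boundary has a flat face in $\{s=0\}$. Push that face upward by infinitely many disjoint bumps of rapidly decreasing height. The result is a smooth ball $M_0$ whose interior meets $\{s>0\}$ in infinitely many components $U_j$. Give $M_0$ the form $\om=d\lambda$.

Since $\lambda$ vanishes on $\{s=0\}$, the form $\lambda_j=1_{U_j}\lambda$ lies in $W^1_N$, and $d\lambda_j=1_{U_j}\om$. Thus $\Pi d\lambda_j=0$, so $\lambda_j\in\cZ^1_N$. No nontrivial linear combination of the $\lambda_j$ is closed. Their projections to $(B^1_N)^\perp$ are therefore linearly independent, and by (F1) they lie in $\cH^1_N$.

Now let $M$ be any smooth symplectic four-manifold with boundary. We may choose $M_0$ so that $d\lambda$ is smooth near some point of $\pa M_0\cap\{s<0\}$. By Darboux's theorem, small half-balls about that point and about a point of $\pa M$ embed symplectically and disjointly in the standard $\R^4$. Join them there by a thin tube. This gives a bounded symplectic form on the boundary connected sum of $M$ and $M_0$, which is diffeomorphic to $M$. The $\lambda_j$ extend to it by zero.
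\end{proof}

\subsection{Dimension at least six}
Let $n\ge3$ and $X=\R^{n+2}\times T^{n-2}$. The coordinates are $(x_1,y_1,x_2,y_2,x_3,\dots,x_n)$ on the first factor and $(y_3,\dots,y_n)$ on the second. Let $X_t$ be the product of the open ball of radius $t$ with the torus. Put
\[
\om_0=\sum_{j=1}^n dx_j\w dy_j,\qquad\sigma=dx_1\w dy_1+dx_2\w dy_2,\qquad\Theta=dx_3\w\dots\w dx_n ,
\]
so that $\Theta\w\om_0=\Theta\w\sigma$.

\begin{prop}\label{block}
There are a constant $C$ and a compact set $\cK$ of nondegenerate $2$-covectors with the following property. For every $\ep>0$ there are smooth forms $a,u,\psi$ of degrees $1,n-1,n$, compactly supported in $X_2$, such that $\om=\om_0+da$ takes values in $\cK$ and
\[
\om\w\psi=0,\qquad\|d\psi\|\le C,\qquad\Big|\int du\w\psi\Big|\ge1,\qquad\dist(du,\ \om\w A^{n-2})\le\ep .
\]
\end{prop}
\begin{proof}
\emph{Step 1: notation.} Let $\zeta_1,\dots,\zeta_5$ be the forms
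\[
dx_1\w dx_2,\quad dx_1\w dy_2,\quad dy_1\w dx_2,\quad dy_1\w dy_2,\quad(dx_1+dx_2)\w(dy_1-dy_2).
\]
Together with $\sigma$ they are a basis of the $2$-forms on $\R^4$. Each is decomposable and satisfies $\zeta_l\w\sigma=0$. So for each $l$ there are linear coordinates on $\R^4$ in which
\begin{equation}\label{coord}
\zeta_l=dp_1\w dp_2,\qquad\sigma=dp_1\w ds_1+dp_2\w ds_2 .
\end{equation}
In particular $(\om_0+h\zeta_l)^n=\om_0^n$ for every real $h$.

On a torus $T^2$ with coordinates $\theta_1,\theta_2$, fix smooth functions $g_\pm$ of mean one, supported in two small disjoint discs. Fix $1$-forms $\alpha_\pm$ with $d\alpha_\pm=(g_\pm-1)\,d\theta_1\w d\theta_2$, and smooth functions $e,V_1,V_2$ with
\[
e=1,\ dV_i=d\theta_i\ \text{ near }\supp g_+,\qquad e=0,\ dV_i=0\ \text{ near }\supp g_- .
\]
For a large constant $R$, chosen in Step 2, let
\[
\Sigma=\{h\zeta_l:\ 1\le l\le5,\ |h|\le R\sup|g_+-g_-|\}.
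\]
Let $\cK$ be a closed $\delta_0$-neighborhood of $\om_0+\Sigma$ consisting of nondegenerate forms.

Fix $0<\delta\le\min(\delta_0,1)$. A \emph{stage} is a tuple $(a,\beta,u,f,q)$ of smooth forms compactly supported in the unit ball of $\R^{n+2}$, regarded as forms on $X$. Here $f$ is a function, $q=\sum q_l\zeta_l$, and $\beta$ is a $2$-form with values in $\Sigma$. We require that $\supp\beta\cap\supp q=\emptyset$ and
\begin{equation}\label{stage}
\sup\Big(|a|+|da-\beta|+|u-u_0|+\big|du-\Theta\w\big(f(\sigma+\beta)+q\big)\big|\Big)<\delta .
\end{equation}
Here $u_0=\phi\,\Theta\w dx_1$ for a fixed nonzero test function $\phi$ on the unit ball. We have $du_0=\Theta\w(f_0\sigma+q^0)$ with $q^0$ a combination of the $\zeta_l$, and $q^0\not\equiv0$ because $\pa\phi/\pa x_2\not\equiv0$. So $(0,0,u_0,f_0,q^0)$ is a stage.

\emph{Step 2: improving a stage.} We construct from any stage a new one with
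\begin{equation}\label{gain}
\sup|q'|+\sup|f'-f|\le\tfrac12\sup|q| .
\end{equation}
Each modification below has a large frequency $\nu$ and changes the left side of \eqref{stage} by $O(1/\nu)$. So the strict inequality survives.

First we separate the supports of the $q_l$. Let $k_1,\dots,k_5$ be fixed smooth periodic functions on $\R$ with mean one and disjoint supports, and let $K_l$ be a periodic primitive of $k_l-1$. Add to $u$ the form
\[
\nu^{-1}\sum_l q_l\,K_l(\nu x_3)\,dx_4\w\dots\w dx_n\w\zeta_l ,
\]
and replace $q_l$ by $k_l(\nu x_3)q_l$. This multiplies $\sup|q|$ by at most a fixed constant. It is the step that needs $n\ge3$.

Next choose cutoffs $0\le\chi_l\le1$ in the unit ball, equal to one on $\supp q_l$, whose supports are disjoint from each other and from $\supp\beta$. With a new frequency $\nu$ and the coordinates \eqref{coord} belonging to $l$, let $P_l=\nu(p_1,p_2):X\to T^2$. In the $l$th term of each sum below, functions on $T^2$ are composed with $P_l$. Put
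\begin{align*}
a'&=a+R\nu^{-2}\sum_l\chi_lP_l^*(\alpha_+-\alpha_-),\qquad\beta'=\beta+R\sum_l\chi_l(g_+-g_-)\zeta_l,\\
u'&=u+(-1)^n\Theta\w\Big[f(a'-a)+\sum_lq_l\Big(\nu^{-2}P_l^*\alpha_++\frac1{R\nu}\sum_iV_i\,ds_i\Big)\Big].
\end{align*}
Then $\beta'$ has values in $\Sigma$. The forms $a'-a$, $u'-u$ and $d(a'-a)-(\beta'-\beta)$ are $O(1/\nu)$. Up to the old error and $O(1/\nu)$, the form $du'$ equals
\[
\Theta\w\Big[f(\sigma+\beta')+\sum_lq_l\Big(g_+\zeta_l+\frac1R\sum_{i,j}\frac{\pa V_i}{\pa\theta_j}\,dp_j\w ds_i\Big)\Big].
\]
On $\supp q_l$ we have $e\beta'=Rg_+\zeta_l$. So the $l$th term of the sum is
\[
\frac{q_l}R\big(e(\sigma+\beta')+\tau_l\big),\qquad\tau_l=\sum_{i,j}\Big(\frac{\pa V_i}{\pa\theta_j}-e\,\delta_{ij}\Big)dp_j\w ds_i .
\]
By the choice of $e$ and $V_i$, the support of $q_l\tau_l$ is disjoint from that of $\beta'$. Expand $R^{-1}\sum q_l\tau_l=f_1\sigma+q'$ in our basis. Then $f_1\beta'=0$, and we put $f'=f+f_1+R^{-1}\sum q_le$. This is a stage. Both $|q'|$ and $|f'-f|$ are at most $C_0R^{-1}$ times the original $\sup|q|$, with $C_0$ independent of $R$. The choice $R=4C_0$ gives \eqref{gain}.

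\emph{Step 3: Darboux maps.} In Step 2 the forms $\om_t=\om_0+da+t\,d(a'-a)$, $0\le t\le1$, take values in $\cK$. For large $\nu$ we have
\[
|a'-a|\le C/\nu,\qquad|\nabla(a'-a)|\le C,\qquad|\nabla\om_t|\le C\nu,
\]
with $C$ independent of the stage and of $\delta$. Moser's vector field, defined by $\iota_{Y_t}\om_t=a-a'$, thus has a Lipschitz bound independent of both. So the consecutive symplectic forms differ by a uniformly bi-Lipschitz diffeomorphism supported in $X_1$.

Perform Step 2 $m$ times and put $\om=\om_0+da$. Then $\om=F^*\om_0$, where $F$ is a diffeomorphism supported in $X_1$ whose bi-Lipschitz constant is bounded in terms of $m$, independently of $\delta$. By \eqref{gain}, $|f|\le C$ and $|q|\le C2^{-m}$. Since $\beta\w\beta=0$, \eqref{stage} gives
\begin{equation}\label{out}
|du-f\,\Theta\w\om|\le C(2^{-m}+\delta),\qquad|da\w da|\le C\delta .
\end{equation}

\emph{Step 4: the form $\psi$.} The $\om_0$-primitive part of $du_0$ is $\Theta\w q^0\not\equiv0$. So there is a fixed test $n$-form $\psi_0$ on $X_1$ with $\om_0\w\psi_0=0$ and $\int u_0\w d\psi_0=2$. Write $d\psi_0=-\om_0\w c$ and $a\w\psi_0=\om\w c'$, as is possible in degree $n+1$. Expanding gives
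\[
\om\w(\psi_0+a\w c-dc')=a\w da\w c=:\eta .
\]
By \eqref{stage} and \eqref{out}, $\|\eta\|_W\le C\delta$. Apply \eqref{reg} on $X$, with $r=1$, to write $(F^{-1})^*\eta=\eta_1+d\eta_2$. The forms $\eta_1,\eta_2$ are smooth, compactly supported in $X_2$, and of degrees $n+2$ and $n+1$. Let $\ell$ be a constant right inverse of $\om_0\w{}$ in these degrees, and put $\xi=F^*(\ell\eta_1+d\ell\eta_2)$. Then $\om\w\xi=\eta$ and $\|\xi\|_W\le C_m\delta$. Define
\[
\psi=\psi_0+a\w c-dc'-\xi .
\]
We have $\om\w\psi=0$ and $\|d\psi\|\le C+C_m\delta$. Moreover
\[
\int u\w d\psi=2+\int(u-u_0)\w d\psi\pm\int du_0\w(a\w c-\xi)=2+O(C_m\delta).
\]
Choose first $m$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Action-angle coordinates embed $\overline{X_2}$ symplectically in a ball of $\R^{2n}$. In a Darboux chart of $M$ choose disjoint closed balls $U_m$ of radii $r_m$ converging to an interior point outside all of them. Take the forms of Proposition \ref{block} for $\ep=\ep_m$. Shrink them into $U_m$ by a homothety, multiplying the symplectic form by the constant that restores $\om_0$.

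The values of the resulting form $\om$ stay in a fixed compact set of nondegenerate forms. It differs from the original form by the differential of a Lipschitz $1$-form. So it is a bounded symplectic form, and it is smooth outside the limit point. By scaling we obtain $u_m,\psi_m$ supported inside $U_m$ with $L\psi_m=0$ and
\begin{equation}\label{bad}
\|\Pi du_m\|\,\|d\psi_m\|\le C\,\frac{\ep_m}{r_m}\,I_m,\qquad I_m=\Big|\int du_m\w\psi_m\Big|>0 .
\end{equation}
Take $\ep_m=1/m$. The $L^p$ norm of $\nabla\om$ on $U_m$ scales like $r_m^{2n/p-1}$. We can therefore choose $r_m$ so small that this norm is at most $2^{-m}$ for $p=2n-1/m$. Then $\om\in W^{1,p}$ for all $p<2n$.

Suppose that $\cB^n_b$ is closed. The open mapping theorem gives $v_m\in W_b^{n-1}$ with $\Pi dv_m=\Pi du_m$ and $\|dv_m\|\le C\|\Pi du_m\|$. By the $L^2$ Poincar\'e lemma, $dv_m=dw_m$ on $U_m$ with $\|w_m\|_{L^2(U_m)}\le Cr_m\|dv_m\|$. Since $L\psi_m=0$,
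\[
I_m=\Big|\int dv_m\w\psi_m\Big|=\Big|\int w_m\w d\psi_m\Big|\le Cr_m\|\Pi du_m\|\,\|d\psi_m\|\le C\ep_mI_m .
\]
This is false for large $m$. The ranges in an orthogonal decomposition \eqref{hodge} are closed, so the Hodge property fails. This completes the proof of Theorem \ref{B}.
\end{proof}

\begin{remark}
If one gives up the Sobolev bounds, the failure can be made independent of our choice of domains. Take $\ep_m=r_m^2$. Let $Q:E^{n+1}\to E^{n+2}$ be any closed operator that lies between the minimal and maximal realizations of $\pa_-$ on the open set where $\om$ is smooth. If $Q$ had closed range, there would be $\psi_m'$ with $Q\psi'_m=d\psi_m$ and $\|\psi'_m\|\le C\|d\psi_m\|$. Then $I_m=|\int du_m\w\psi'_m|\le Cr_mI_m$ by \eqref{bad}, which is impossible.
\end{remark}

\section{Discussion}

Proposition \ref{block} has a consequence for smooth structures. Insert a single block of fixed size in a closed symplectic manifold of dimension at least six, and let $\ep\to0$. The symplectic forms obtained are smooth, and by Step 3 they are isotopic to the original one. They have compatible metrics uniformly equivalent to a fixed metric. Pairing with $d\psi$ shows that $\Pi u$ stays a definite distance from $\ker\pa_+$, while $\|\pa_+\Pi u\|\to0$. So the first positive eigenvalue of $\Delta_+$ on $P^{n-1}$ tends to zero. For the Hodge Laplacian this cannot happen along uniformly equivalent metrics.

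We do not give a necessary and sufficient regularity condition for an individual form to have the Hodge property. We have also not determined the optimal Sobolev exponent on four-manifolds with boundary. There Theorem \ref{A} shows that $W^{1,4}\cap L^\infty$ is enough, and Theorem \ref{B} shows that $L^\infty$ is not.

\end{document}
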